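\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sq}{S_{\text{quen}}}
\newcommand{\Slc}{S^{lc}_{\text{quen}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Area law and exact critical entanglement scaling of percolating fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond dilution gives half-filled free fermions on the square lattice extensively many zero modes, which a weak on-site disorder $\eta$ splits. Numerical work has suggested that the resulting quenched entanglement entropy obeys an area law, and that the entropy of the largest critical cluster grows as $L^{d_f/2}$, where $d_f$ is its fractal dimension. We prove the area law up to and including the percolation threshold, uniformly in $\eta$ and without assuming a gap or localization. We then prove that the entropy of the largest critical cluster is of the order of its mean mass divided by $L$, with no logarithmic correction. For $d_f=91/48$ the exponent is therefore $43/48$, not $91/96$. The relation to the mass is unconditional at fixed $\eta$. It is uniform as $\eta\to0$ provided the backbone dimension obeys $d_B<d_f(d_f-1)$, which the known two-dimensional exponents do.
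\end{abstract}

\maketitle

{\it\textbf{Introduction:}} The growth of entanglement entropy (EE) with subsystem size separates phases of fermionic matter \cite{Eisert}. In two dimensions a Fermi surface gives $L\ln L$ \cite{Widom}, while a spectral gap \cite{Eisert,OAIgap} or Anderson localization \cite{Pastur} gives an area law. Percolating lattices are harder to classify. In the diluted quantum Ising model at weak field, the EE simply counts clusters \cite{Kovacs}. Hopping fermions, however, interfere within each cluster, and at the threshold $p_c$ there are clusters of every size.

Pachhal and Agarwala \cite{PA} studied this problem at half filling. They found that zero modes give volume laws for the \emph{typical} and \emph{annealed} EE. For the \emph{quenched} EE, where a disorder $\eta\sim10^{-12}$ selects one ground state, their numerics indicated an area law. For the largest cluster at $p_c$ they proposed $\Slc\propto L^{d_f/2}$, supported by a finite-size crossing. Kosior and Wang \cite{Kosior} later simulated a different family of random fractals. They found the exponent $d_f-1$ away from half filling, but anomalous scaling near it.

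Existing theorems do not settle these questions. The area laws for disordered fermions require exponential decay of the Fermi projection \cite{Pastur,Shamis}. The closest general result is due to Cheng \emph{et al.} \cite{Cheng}, who bound the EE by the number of cut bonds times the logarithm of the inverse gap. They remove the logarithm on the Sierpi\'nski carpet by an exact decomposition, and list random fractals as a future problem. In our setting their bound, combined with a level-spacing estimate, leaves a factor $\ln(L/\eta)$. This diverges both as $L\to\infty$ and as $\eta\to0$.

In this work we remove both divergences. We separate the two subsystems in stages, cutting large clusters at their bottlenecks first, so that most bonds belong to small pieces by the time they are deleted. This proves the area law for $p\le p_c$ (Theorem 1) and the volume laws of Ref.~\cite{PA} with area-law errors. It also determines the scaling of the largest critical cluster, which differs from the proposed one (Theorem 2). Proofs not given in the main text are in the Supplemental Material (SM).

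{\it\textbf{Model and entanglement measures:}} Each bond of $\mathbb Z^2$ is open independently with probability $p$, so $p_c=1/2$. The sample is the open graph in $\Omega=\{-L/2+1,\dots,L/2\}\times\{1,\dots,L\}$, with $L$ even. Subsystem $A$ is its left half, $B$ is its right half, and $\chi$ projects on $A$. On any finite subgraph $G$ of $\mathbb Z^2$ the one-particle Hamiltonian is
\begin{equation}
h_G=-\sum_{xy\in G}\big(|x\rangle\langle y|+|y\rangle\langle x|\big)+\sum_{x\in G}\epsilon_x|x\rangle\langle x| .
\end{equation}
The $\epsilon_x$ are independent and uniform on $[-\eta,\eta]$, with $0<\eta\le1/20$. We write $\langle\cdot\rangle$ for their average and $\E$ for the average over bonds. The constants $c,C>0$ may change from line to line and never depend on $L$, $p$ or $\eta$. The symbol $\asymp$ means equality up to such constants.

Let $P_G$ project on the levels below the Fermi energy $\mu$. The EE is $S(G)=\Tr s(\chi P_G\chi)$, where $s(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$ \cite{Peschel}. Each eigenvalue $\nu$ of $\chi P_G\chi$ corresponds to a singular value $\sqrt{\nu(1-\nu)}$ of $\chi P_G(1-\chi)$. Since $\nu(1-\nu)\le s(\nu)\le2\sqrt{\nu(1-\nu)}$,
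\begin{equation}
\sum_{x\in A,\,y\in B}|(P_G)_{xy}|^2\le S(G)\le2\|\chi P_G(1-\chi)\|_1,
\label{eq:norms}
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

The hopping spectrum is symmetric about zero, and the disorder moves each level by less than $\eta$. Half filling is therefore realized by some $|\mu|\le\eta$. Our bounds hold for every such $\mu$, even one that depends on the disorder. We set
\begin{equation}
\Sq=\E\langle S(\text{sample})\rangle,\quad \Slc=\E\langle S(\cC_{\max})\rangle,
\end{equation}
where $\cC_{\max}$ is a cluster of the sample with the most sites. It may be half filled on its own or inherit the Fermi energy of the sample.

At $\eta=0$ the sample has $N_0$ zero modes. We fill the negative levels and a Haar-random half of the complex zero-mode space. As in Ref.~\cite{PA}, $S_{\text{typ}}$ is the mean EE of these states and $S_{\text{ann}}$ is the entropy of their mean correlation matrix on $A$. Both are then averaged over bonds.

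{\it\textbf{Entanglement cost of a bond:}} The \emph{backbone} $K(x,y)$ is the set of sites of $G$ that lie on a self-avoiding path from $x$ to $y$. Put $b(G)=\max_{x,y}|K(x,y)|$. For a connected $G$ with $n\ge2$ sites, let $w(G)$ be the smallest of
\begin{equation}
\ln\frac n\eta,\qquad\sqrt n,\qquad\ln n+\min_F\big[|F|+b(G-F)\big],
\label{eq:w}
\end{equation}
where $F$ ranges over sets of bonds of $G$.

\textbf{Lemma 1.} \emph{For every bond $e$ of $G$,}
\begin{equation}
\Big\langle\sup_{|\mu|\le\eta}\|P_G-P_{G-e}\|_1\Big\rangle\le Cw(G).
\end{equation}

The proof is in SM Secs.~\ref{sm:cost} and \ref{sm:gap}. The first cost in Eq.~\eqref{eq:w} is the analogue of the bound of Ref.~\cite{Cheng}. The other two do not involve $\eta$. They use the fact that the hopping matrix has integer entries.

Suppose that deleting $e_1,\dots,e_m$ disconnects $A$ from $B$. Let $G_j$ be the component containing $e_j$ just before its deletion. The final Fermi projection commutes with $\chi$, and step $j$ changes only the block belonging to $G_j$. Equation~\eqref{eq:norms} and the triangle inequality give
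\begin{equation}
\langle S(G)\rangle\le C\sum_{j=1}^m w(G_j).
\label{eq:tele}
\end{equation}
The bonds $e_j$ need not lie on the partition, and we are free to choose their order.

{\it\textbf{Area law up to the threshold:}} Let $\Lambda_r(z)$ be the square of radius $r$ centered at $z$. For $r\ge2$, let $F_{z,r}$ be a smallest set of open bonds of $\Lambda_{3r}(z)$ whose deletion disconnects $\Lambda_{2r}(z)$ from $\partial\Lambda_{3r}(z)$. Ties are broken by a fixed local rule. Let $F_{z,1}$ consist of all open bonds of $\Lambda_3(z)$.

For $p\le1/2$, the Russo--Seymour--Welsh theorem bounds the probability of an open crossing of this annulus by a constant $1-c_0<1$. Menger's theorem and the van den Berg--Kesten (BK) inequality \cite{Grimmett} then give
\begin{equation}
\Prob(|F_{z,r}|\ge k)\le(1-c_0)^k\qquad(r\ge2).
\label{eq:cut}
\end{equation}
For $p>1/2$, let $\xi\ge1$ be the largest integer such that the crossing probability is at most $1-c_0/2$ for all $2\le r\le\xi$. This is a finite-size correlation length in the sense of Ref.~\cite{Kesten}, and it diverges as $p\downarrow1/2$.

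\textbf{Theorem 1.} \emph{For all $p\le1/2$,}
\begin{equation}
\frac{p(1-p)^3}{196}\,L\le\Sq\le CL .
\end{equation}
\emph{For $p>1/2$ the same lower bound holds, and $\Sq\le CL[1+\xi^{-1}\ln(L/\eta)]$.}

The lower bound is proved in SM Sec.~\ref{sm:lower}. For the upper bound, let $r$ run downward through the powers of two not exceeding $L$. At scale $r$, delete the surviving bonds of $F_{z,r}$ for every $z$ in
\begin{equation*}
\Gamma_r=\{(0,jr):j\in\mathbb Z,\ 0\le j\le L/r\}.
\end{equation*}
The last scale, $r=1$, removes all remaining bonds between $A$ and $B$.

When a bond of $F_{z,r}$ is deleted, its component lies in $\Lambda_{7r}(z)$. At the first scale this holds because $\Omega\subset\Lambda_{7r}(z)$. At later scales, $z$ is within distance $r$ of some $z'\in\Gamma_{2r}$, so the bond lies in $\Lambda_{4r}(z')$. The earlier deletion of $F_{z',2r}$ has confined its component to $\Lambda_{6r}(z')\subset\Lambda_{7r}(z)$.

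Let $W_{z,r}$ be the maximum of $w$ over connected open subgraphs of $\Lambda_{7r}(z)$, or zero if there is no open bond. If $G$ is the sample or one of its clusters, Eq.~\eqref{eq:tele} becomes
\begin{equation}
\langle S(G)\rangle\le C\sum_r\sum_{z\in\Gamma_r}|F_{z,r}\cap G|\,W_{z,r}.
\label{eq:master}
\end{equation}

Take $p\le1/2$. By the second cost in Eq.~\eqref{eq:w}, $W_{z,r}^2$ is at most the mass of the largest cluster in $\Lambda_{7r}(z)$. If that mass exceeds $Cr$, each site of the cluster is connected to distance $\sqrt r$. Such a connection crosses of order $\ln r$ disjoint annuli, so its probability is at most $Cr^{-c}$. Hence $\E W_{z,r}^2\le Cr^{2-c}$. Equation~\eqref{eq:cut} and the Cauchy--Schwarz inequality give
\begin{equation}
\Sq\le C\sum_{r=1,2,4,\dots}\frac Lr\,r^{1-c/2}\le CL .
\end{equation}

For $p>1/2$ the same argument applies if $\xi\ge L$. Otherwise start at the largest power of two not exceeding $\xi$. This first scale deletes at most $CL/\xi$ bonds on average, each with $w\le\ln(L^2/\eta)$. The smaller scales contribute $CL$ as before, which completes the upper bound.

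The area law also controls the errors in the two volume laws (SM Sec.~\ref{sm:vol}).

\textbf{Corollary.} \emph{For all $p\le1/2$,}
\begin{align}
S_{\text{typ}}&=\big(\ln2-\tfrac12\big)\,\E N_0+O(L),\\
S_{\text{ann}}&=\tfrac12\ln2\;\E N_0+O(L).
\end{align}

{\it\textbf{The largest critical cluster:}} Set $p=1/2$. Let $\pi_1(n)$ be the probability that the origin is connected to $\partial\Lambda_n$. Let $\pi_2(n)$ be the probability that two open paths, sharing only the origin, make this connection. The mean mass $M_L=\E|\cC_{\max}|$ satisfies $M_L\asymp L^2\pi_1(L)$ \cite{BCKS}.

\textbf{Theorem 2.} \emph{(a) For all sufficiently large $L$,}
\begin{equation}
c\,\frac{M_L}{L}\le\Slc\le C\ln\Big(\frac1\eta\Big)\frac{M_L}{L}.
\end{equation}
\emph{(b) Suppose that $\pi_1(n)=n^{d_f-2+o(1)}$ and $\pi_2(n)\le n^{d_B-2+o(1)}$, with}
\begin{equation}
1<d_B<d_f(d_f-1).
\label{eq:hyp}
\end{equation}
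\emph{Then $\Slc\asymp M_L/L$ for large $L$, uniformly in $\eta$.}

The proof is in SM Secs.~\ref{sm:perc}--\ref{sm:lower}. Part (a) assumes nothing about exponents, and it already excludes the proposal $\Slc\propto\sqrt{M_L}$ of Ref.~\cite{PA}. At fixed $\eta$, the ratio $\Slc/\sqrt{M_L}$ is of order $\sqrt{\pi_1(L)}$, which vanishes as a power of $L$. With the value $d_f=91/48$ used in Ref.~\cite{PA},
\begin{equation}
\Slc=L^{43/48+o(1)} .
\end{equation}
The two laws differ by $L^{5/96}$, less than $4\%$ per doubling of $L$. A crossing plot over a modest range of sizes would not easily tell them apart.

Part (b) covers truly infinitesimal disorder, where $\eta\to0$ before $L\to\infty$. The first cost in Eq.~\eqref{eq:w} is then useless. The second is of order $r^{d_f/2}$ at scale $r$, which is too large, because the sum over scales requires an exponent below $d_f-1$.

The third cost suffices. Dangling ends drop out of the zero-energy Green's function, so exponentially small levels are controlled by backbones. Cutting a piece of size $r$ into fragments of size $\rho$ takes about $(r/\rho)^{d_f}$ bonds and leaves backbones of mass about $\rho^{d_B}$. Balancing these gives a cost $r^{\kappa+o(1)}$, with
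\begin{equation}
\kappa=\frac{d_fd_B}{d_f+d_B}.
\label{eq:kappa}
\end{equation}
The upper inequality in Eq.~\eqref{eq:hyp} says exactly that $\kappa<d_f-1$.

The two-dimensional exponents are $d_f=91/48$ \cite{LSW} and $d_B=1.6433\ldots$ \cite{NQSZ}. They satisfy Eq.~\eqref{eq:hyp}, since $d_f(d_f-1)=1.6983\ldots$. These values are theorems for site percolation on the triangular lattice. A recent preprint reports the same conformal scaling limit for square-lattice bonds \cite{OAIcle}. We have not transferred the exponents from that result, so they remain a hypothesis in (b).

{\it\textbf{Outlook:}} Critical clusters can be cut with a few bonds at every scale. We have shown that this prevents any logarithmic enhancement of the quenched EE, both for the sample and for its largest cluster. The entropy enters the proofs of Theorems 1 and 2 only through Eq.~\eqref{eq:norms}, which holds for every R\'enyi index $\ge1/2$. Both theorems therefore extend to these entropies.

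Two questions remain open. For $p_c<p<1$ we bound the coefficient of a possible $L\ln L$ term by $C/\xi$, but do not show that it vanishes. We also do not treat the triangular lattice of Ref.~\cite{PA}, because we use sublattice symmetry both to locate the Fermi energy and to discard dangling ends.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material to ``Area law and exact critical entanglement scaling of percolating fermions''}
\end{center}

\section{Cost of deleting a bond}\label{sm:cost}

We use Minami's estimate \cite{Minami}. Add independent diagonal entries, uniform on $[-\eta,\eta]$, to any Hermitian $n\times n$ matrix. Then an interval $I$ contains two or more eigenvalues with probability at most $C(n|I|/\eta)^2$.

In particular, the spectrum is almost surely simple. The half-filled state thus corresponds to an open interval of $\mu$, and we always take $\mu$ outside the finite set of eigenvalues of the subgraph Hamiltonians.

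Let $\delta$ be the smaller of $\eta$ and the least spacing between eigenvalues of $h_G$ in $[-2\eta,2\eta]$. For $u\le1$, cover this window by $O(1/u)$ half-overlapping intervals of length $2u\eta$. Minami's estimate gives $\Prob(\delta<u\eta)\le Cn^2u$, and so
\begin{equation}
\langle\ln(\eta/\delta)\rangle\le C\ln n .
\label{eq:spacing}
\end{equation}

Put $X=h_G-\mu$ and $X'=h_{G-e}-\mu$. For $0\le t_1<t_2\le\infty$ define
\begin{equation}
f(x)=\frac2\pi\int_{t_1}^{t_2}\frac{x\,dt}{x^2+t^2},\qquad
\Delta(t_1,t_2)=\|f(X)-f(X')\|_1 .
\end{equation}
The full range gives $f=\sgn$, so $\|P_G-P_{G-e}\|_1=\frac12\Delta(0,\infty)$. The quantity $\Delta$ is subadditive over adjacent ranges. We bound it in two ways.

First, $X-X'$ has rank two and trace norm two. By the resolvent identity, $(X-it)^{-1}-(X'-it)^{-1}$ has rank at most two and trace norm at most $\min(4/t,2/t^2)$. Since $x/(x^2+t^2)=\operatorname{Re}(x-it)^{-1}$,
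\begin{equation}
\Delta(t_1,t_2)\le\frac8\pi\ln\frac{t_2}{t_1},\qquad\Delta(1,\infty)\le\frac4\pi .
\label{eq:rank}
\end{equation}

Second, $|f(x)|\le\min(1,t_2/|x|,|x|/t_1)$. Thus $|f(x)|\le1/n$ unless $t_1/n<|x|<nt_2$. The matrix $X-X'$ has one positive and one negative eigenvalue, so the numbers of eigenvalues of $X$ and $X'$ in any interval differ by at most two. Bounding $\|f(X)\|_1$ and $\|f(X')\|_1$ separately gives
\begin{equation}
\Delta(t_1,t_2)\le6+2\,\#\{\lambda\in\operatorname{spec}X:\ t_1/n<|\lambda|<nt_2\}.
\label{eq:count}
\end{equation}

For $|\mu|\le\eta$, at most one eigenvalue of $X$ has modulus below $\delta/2$. Hence $\Delta(0,\delta/2n)\le8$. Applying Eq.~\eqref{eq:rank} to $t>\delta/2n$ and using Eq.~\eqref{eq:spacing} proves Lemma 1 with the cost $\ln(n/\eta)$.

To eliminate $\eta$, let $\cN(G,\tau)$ count the \emph{nonzero} eigenvalues of modulus below $\tau\le1$ of the hopping matrix alone. Split the range $(\delta/2n,1)$ at $2n\eta$ and $\tau/2n$. By Eq.~\eqref{eq:rank}, the two outer parts contribute at most
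\begin{equation*}
\frac8\pi\Big[\ln\frac{4n^2\eta}{\delta}+\ln\frac{2n}{\tau}\Big].
\end{equation*}
If $2n\eta\ge\tau/2n$, this already bounds the whole range.

Otherwise apply Eq.~\eqref{eq:count} to the middle part. It counts the eigenvalues of $X$ with $2\eta<|\lambda|<\tau/2$. By Weyl's inequality, each ordered eigenvalue of $X$ is within $2\eta<\tau/2$ of the corresponding hopping eigenvalue. For a counted $\lambda$, that hopping eigenvalue is therefore nonzero and of modulus below $\tau$. The middle part thus contributes at most $6+2\cN(G,\tau)$.

Setting $\tau=e^{-T}$ and using Eq.~\eqref{eq:spacing}, we obtain for every $T\ge0$
\begin{equation}
\Big\langle\sup_{|\mu|\le\eta}\|P_G-P_{G-e}\|_1\Big\rangle\le C\big[\ln n+T+\cN(G,e^{-T})\big].
\label{eq:T}
\end{equation}
The number of exact zero modes does not appear in this bound.

We now use L\"uck's determinant argument \cite{Luck}. The product of the nonzero hopping eigenvalues is, up to sign, a nonzero coefficient of an integer polynomial. Each eigenvalue has modulus at most $4$. Therefore $1\le4^ne^{-T\cN(G,e^{-T})}$, that is, $\cN(G,e^{-T})\le n\ln4/T$. Taking $T=\sqrt n$ in Eq.~\eqref{eq:T} gives the cost $\sqrt n$.

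\section{Backbones and small eigenvalues}\label{sm:gap}

The next lemma extends to graphs with loops an idea used by Godsil for trees \cite{Godsil}.

\textbf{Lemma 2.} \emph{If $G$ is a subgraph of $\mathbb Z^2$ with $n$ sites, every nonzero hopping eigenvalue has modulus at least $2^{-b(G)/2}/n$.}

\emph{Proof.} Let $J$ be the $0$--$1$ matrix of bonds between the two sublattices. The moduli in question are its nonzero singular values. Choose an invertible submatrix $J_1$ of size $\operatorname{rank}J$. It describes an induced subgraph $G_1$, and $b(G_1)\le b(G)$. By interlacing, the least nonzero singular value of $J$ is at least $1/\|J_1^{-1}\|$. It therefore suffices to bound every entry of $J_1^{-1}$ by $2^{b(G)/2}$.

Consider the entry indexed by sites $x,y$ on opposite sublattices. It vanishes unless they are connected in $G_1$. In that case let $K=K(x,y)$ be their backbone in $G_1$. After the bond $xy$ is added if absent, $K$ is the site set of the biconnected block containing that bond. No path outside a block joins two of its sites. Each component of $G_1\setminus K$ is therefore adjacent to at most one site of $K$.

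Let $U_v$ be the union of the components attached at $v\in K$, and put $K'=\{v\in K:|U_v|\text{ is even}\}$. In any perfect matching of $G_1$, the site $v$ is matched into $U_v$ exactly when $|U_v|$ is odd. No perfect matching thus uses a bond between $K'$ and its complement $R$. Since a determinant is a signed sum over perfect matchings,
\begin{equation*}
\det J_1=\pm\det J_{K'}\det J_R .
\end{equation*}

Now delete $x$ and $y$. If either lies outside $K'$, this isolates a set of odd size, and the cofactor vanishes. Otherwise the same parity argument gives the cofactor $\pm\det J_{K'\setminus\{x,y\}}\det J_R$. The entry of $J_1^{-1}$ is then
\begin{equation}
\pm\frac{\det J_{K'\setminus\{x,y\}}}{\det J_{K'}} .
\end{equation}
The denominator is a nonzero integer. The matrix in the numerator has at most $|K|/2$ rows, each of norm at most $2$. Hadamard's inequality bounds its determinant by $2^{|K|/2}$. \hfill$\square$

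Deleting one bond changes both the nullity and the number of eigenvalues in $(-\tau,\tau)$ by at most two. Hence $\cN(G,\tau)\le\cN(G-F,\tau)+4|F|$. Choose $T=\ln n+\frac12b(G-F)\ln2$. Lemma 2 gives $\cN(G-F,e^{-T})=0$, and Eq.~\eqref{eq:T} yields the third cost in Eq.~\eqref{eq:w}. This completes the proof of Lemma 1.

\section{Estimates for critical percolation}\label{sm:perc}

Here $p=1/2$. Let $\pi_1(r,R)$ be the probability that $\Lambda_r$ is connected to $\partial\Lambda_R$. We use three standard facts about square-lattice bond percolation.

(P1) For $r\le r'\le R$, one has $\pi_1(r,R)\asymp\pi_1(r,r')\pi_1(r',R)$ and $\pi_1(1,R)\asymp\pi_1(R)$. Changing a radius by a bounded factor changes $\pi_1$ by a bounded factor \cite{Arms}.

(P2) One has $\pi_1(r,R)\ge c(r/R)^{2/5}$. Indeed, the probability of five disjoint crossings, three open and two dual, is at least $c(r/R)^2$ \cite{Arms}. By Reimer's inequality \cite{Grimmett} and self-duality, it is at most $C\pi_1(r,R)^5$.

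(P3) Fix $a>0$ and consider the largest cluster of a square of side $n$. The probabilities that its mass is below $an^2\pi_1(n)$ and above $an^2\pi_1(n)$ both stay bounded away from zero as $n\to\infty$ \cite{BCKS}.

For a random variable $Y$ we write $\|Y\|_{(k)}=(\E|Y|^k)^{1/k}$.

\textbf{Lemma 3.} \emph{Let $\Gamma$ be a subset of a line $(D=1)$ or a square grid $(D=2)$ of spacing $r$, with diameter at most $CNr$, where $N\ge1$. For $z\in\Gamma$, let $Y_z\ge0$ depend only on the bonds of $\Lambda_{7r}(z)$, and suppose that $\||F_{z,r}|Y_z\|_{(2)}\le y$. Let $\cC$ range over the open clusters of any fixed region. Then}
\begin{equation}
\Big\|\max_{\cC}\sum_{z\in\Gamma}|F_{z,r}\cap\cC|\,Y_z\Big\|_{(2)}\le Cy\,N^D\pi_1(r,Nr).
\end{equation}

\emph{Proof.} Bound the square of the maximum by the sum of squares over all clusters. Its mean is at most
\begin{equation}
\sum_{z,z'\in\Gamma}\E\Big[|F_{z,r}|Y_z\,|F_{z',r}|Y_{z'}\,\mathbf 1\{\Lambda_{3r}(z)\leftrightarrow\Lambda_{3r}(z')\}\Big].
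\end{equation}
Write $|z-z'|_\infty=\ell r$. A term with $\ell<20$ is at most $y^2$, by the Cauchy--Schwarz inequality.

If $\ell\ge20$, the connection forces open crossings of the annuli with radii $7r$ and $\lfloor2\ell r/5\rfloor$ around both $z$ and $z'$. These two events and the two local variables depend on disjoint sets of bonds. The term is therefore at most $Cy^2\pi_1(r,\ell r)^2$.

By (P1) and (P2), every term is thus at most
\begin{equation*}
Cy^2\,\pi_1(r,Nr)^2\Big(\frac N{1+\ell}\Big)^{4/5}.
\end{equation*}
Since $4/5<D$, the last factor summed over $z,z'$ is at most $CN^{2D}$. \hfill$\square$

\textbf{Lemma 4.} \emph{Suppose that $\pi_2(n)\le Cn^{-\alpha}$ with $0<\alpha<1$. In the open graph of a square of radius $3\rho$, every pair of sites $x,y$ satisfies $\||K(x,y)|\|_{(k)}\le C_k\rho^{2-\alpha}$ for every integer $k\ge1$.}

\emph{Proof.} We use the usual multipoint method for cluster moments. Given sites $v_1,\dots,v_k$, let $d_i$ be the sup-norm distance from $v_i$ to the nearest of $x$, $y$ and the other $v_j$. If $v_i\in K(x,y)$, two disjoint open paths join $v_i$ to distance $\lfloor d_i/3\rfloor$. These $k$ events involve disjoint sets of bonds. With $g(v,v')=(1+|v-v'|_\infty)^{-\alpha}$, it follows that
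\begin{equation}
\Prob\big(v_1,\dots,v_k\in K(x,y)\big)\le C^k\prod_i(1+d_i)^{-\alpha}\le C^k\sum_\sigma\prod_ig(v_i,v_{\sigma(i)}).
\end{equation}
Here $v_{k+1}=x$ and $v_{k+2}=y$, and $\sigma$ ranges over the maps $\{1,\dots,k\}\to\{1,\dots,k+2\}$ without fixed points.

Fix $\sigma$ and sum over the positions. First sum, one at a time, over those $v_i$ whose index is not the image of a remaining index. Each such sum gives at most $C\rho^{2-\alpha}$. On the indices left, $\sigma$ is a permutation whose cycles have lengths $m\ge2$. Such a cycle gives
\begin{equation*}
\Tr g^m\le(\Tr g^2)^{m/2}\le(C\rho^{2-\alpha})^m,
\end{equation*}
where the last step uses $\alpha<1$. Summing over $\sigma$ gives $\E|K(x,y)|^k\le C_k^k\rho^{k(2-\alpha)}$. \hfill$\square$

\section{Upper bounds for the largest cluster}\label{sm:upper}

Let $y_r=\||F_{z,r}|W_{z,r}\|_{(2)}$, which does not depend on $z$. Take $G=\cC_{\max}$ in Eq.~\eqref{eq:master}, and apply Lemma 3 at each scale with $D=1$ and $N=L/r$. Using (P1),
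\begin{equation}
\Slc\le C\sum_{r}\frac Lr\,\pi_1(r,L)\,y_r\le CL\pi_1(L)\sum_{r=1,2,4,\dots}\frac{y_r}{r\,\pi_1(r)} .
\label{eq:series}
\end{equation}
Recall that $L\pi_1(L)\asymp M_L/L$.

\emph{Part (a).} The first cost in Eq.~\eqref{eq:w} and Eq.~\eqref{eq:cut} give $y_r\le C\ln(r/\eta)$. By (P2), $r\pi_1(r)\ge cr^{3/5}$. The series in Eq.~\eqref{eq:series} is therefore at most $C\ln(1/\eta)$.

\emph{Part (b).} Fix an integer $1\le\rho\le r$. Let $\Gamma$ be the set of points of $\rho\mathbb Z^2$ within distance $\rho$ of $\Lambda_{7r}(z)$. Given a connected open subgraph $G$ of $\Lambda_{7r}(z)$, take $F=G\cap\bigcup_{u\in\Gamma}F_{u,\rho}$. Every component of $G-F$ then lies in some $\Lambda_{3\rho}(u)$. The third cost in Eq.~\eqref{eq:w} gives
\begin{equation}
W_{z,r}\le C\ln(2r)+Z+b_*,\qquad Z=\max_{\cC}\sum_{u\in\Gamma}|F_{u,\rho}\cap\cC| .
\end{equation}
Here $\cC$ ranges over the clusters of $\Lambda_{7r}(z)$, and $b_*$ is the largest backbone mass in any of the squares $\Lambda_{3\rho}(u)$.

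Lemma 3 at scale $\rho$, with $D=2$ and $Y_u=1$, gives
\begin{equation*}
\|Z\|_{(2)}\le C(r/\rho)^2\pi_1(\rho,r)\le(r/\rho)^{d_f}r^{o(1)}.
\end{equation*}
The variable $b_*$ is a maximum over at most $Cr^4$ triples $(u,x,y)$. By Lemma 4, $\|b_*\|_{(2)}\le C_kr^{4/k}\rho^{2-\alpha}$ for every $k\ge2$ and every $0<\alpha<2-d_B$. Hence $\|b_*\|_{(2)}\le\rho^{d_B}r^{o(1)}$.

Choosing $\rho=\lceil r^{d_f/(d_f+d_B)}\rceil$ yields $\|W_{z,r}\|_{(2)}\le Cr^{\kappa+o(1)}$, with $\kappa$ as in Eq.~\eqref{eq:kappa}. Also $W_{z,r}\le15r$ always, by the second cost. For any $\gamma>0$,
\begin{equation*}
y_r^2\le r^{2\gamma}\,\E W_{z,r}^2+Cr^2\,\E\big[|F_{z,r}|^2\mathbf 1\{|F_{z,r}|>r^\gamma\}\big].
\end{equation*}
The last term is bounded in $r$ by Eq.~\eqref{eq:cut}. Thus $y_r\le Cr^{\kappa+o(1)}$, uniformly in $\eta$.

The terms of the series in Eq.~\eqref{eq:series} are now at most $Cr^{\kappa-(d_f-1)+o(1)}$. Under Eq.~\eqref{eq:hyp} their sum is bounded independently of $\eta$.

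\section{Lower bounds}\label{sm:lower}

As in Refs.~\cite{Pastur,Cheng}, we bound the EE from below by correlations across the cut. Let $x=(0,j)$ and $y=(1,j)$. Call $y$ a \emph{leaf} if $xy$ is its only open bond in the sample.

Suppose that $G$ is the sample or one of its clusters and contains the leaf $y$. Put $X=h_G-\mu$. The $yy$ entry of the identity $X\sgn X=|X|$ reads
\begin{equation}
(\epsilon_y-\mu)(\sgn X)_{yy}-(\sgn X)_{xy}=|X|_{yy}\ge\frac{(X^2)_{yy}}{\|X\|}\ge\frac1{4+2\eta}.
\end{equation}
For $|\mu|\le\eta\le1/20$, this gives
\begin{equation*}
|(P_G)_{xy}|\ge\frac12\Big(\frac1{4+2\eta}-2\eta\Big)\ge\frac1{14}.
\end{equation*}
By Eq.~\eqref{eq:norms}, $S(G)$ is at least $1/196$ times the number of leaves in $G$. Each of the $L$ sites $(1,j)$ is a leaf with probability at least $p(1-p)^3$. This proves the lower bound of Theorem 1.

For Theorem 2, take $p=1/2$, $L$ large and $L/3\le j\le2L/3$. It suffices to show that $y$ is a leaf of $\cC_{\max}$ with probability at least $c\pi_1(L)$. Put $m=\lceil L^2\pi_1(L)\rceil$, and let $\cC(x)$ be the cluster of $x$ in $\Omega$.

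Let $V$ be a square of side $\lfloor L/4\rfloor$. By (P3), the mean number of sites of $V$ whose cluster within $V$ has mass at least $m$ is at least $cm$. Every translate of $V$ containing $x$ lies in $\Omega$. Translation invariance therefore gives
\begin{equation}
\Prob\big(|\cC(x)|\ge m\big)\ge cm/|V|\ge c\,\pi_1(L).
\end{equation}

Now consider percolation in $\Omega\setminus\{y\}$. Let $E_1$ be the event that the cluster of $x$ has mass at least $m-1$. Let $E_2$ be the event that some cluster has mass at least $m$.

If the eight bonds of the square ring around $y$ are open, removing $y$ takes no other site out of $\cC(x)$. The Harris inequality \cite{Grimmett} thus gives $\Prob(E_1)\ge2^{-8}\Prob(|\cC(x)|\ge m)\ge c\pi_1(L)$. By (P3), $\Prob(E_2)\le1-c$.

If $E_1$ holds and a cluster other than that of $x$ has mass at least $m$, then $E_1$ and $E_2$ occur disjointly. By the BK inequality,
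\begin{equation}
\Prob(E_1,\text{ and all other clusters have mass}<m)\ge\Prob(E_1)\,[1-\Prob(E_2)]\ge c\,\pi_1(L).
\end{equation}
Independently of this event, $y$ is a leaf with probability $1/16$. When both occur, the cluster containing $x$ and $y$ has mass at least $m$ and is the unique largest cluster. Summing over $j$ gives $\Slc\ge cL\pi_1(L)$, uniformly in $\eta$. This completes the proof of Theorem 2.

\section{Typical and annealed entanglement}\label{sm:vol}

Set $\eta=0$. Let $P_-$ and $P_0$ project on the negative and zero levels of the sample, and write $S[P]=\Tr s(\chi P\chi)$. Let $\cK_A$ and $\cK_B$ be the spaces of zero modes supported in $A$ and in $B$, and let $\Pi_A$ project on $\cK_A$.

A zero mode that vanishes on the two columns next to the cut is the sum of an element of $\cK_A$ and an element of $\cK_B$. So $\cK_A\oplus\cK_B$ has codimension at most $2L$ in the zero-mode space. For any $0\le Q\le P_0$, the matrix $\chi(P_-+Q)\chi$ therefore differs from $\chi P_-\chi+\Pi_AQ\Pi_A$ by a matrix of rank at most $4L$. The last two terms act on orthogonal subspaces. Since $s$ has total variation $2\ln2$, interlacing gives
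\begin{equation}
\big|S[P_-+Q]-S[P_-]-\Tr s(\Pi_AQ\Pi_A)\big|\le8L\ln2 .
\label{eq:split}
\end{equation}

Let $\eta\to0$ with the ratios $\epsilon_x/\eta$ fixed. Every limit point of the half-filled Fermi projection has the form $P_-+Q$. Equation~\eqref{eq:split} then implies $S[P_-]\le\liminf_{\eta\to0}S(\text{sample})+8L\ln2$. By Fatou's lemma and Theorem 1, $\E S[P_-]\le CL$ for $p\le1/2$.

Next, $\dim\cK_A$ differs by at most $L$ from the nullity of the isolated half $A$, and the same holds for $B$. These two nullities have the same distribution. Each changes by at most two when one bond changes, so the Efron--Stein inequality bounds its variance by $CL^2$. It follows that
\begin{equation}
\E\,\big|\dim\cK_A-N_0/2\big|\le CL .
\label{eq:half}
\end{equation}

For the annealed EE, $Q=P_0/2$ and $\Tr s(\Pi_AQ\Pi_A)=\dim\cK_A\,\ln2$.

For the typical EE, $Q$ is a Haar-random projection of rank $N_0/2$. Then $\Tr s(\Pi_AQ\Pi_A)$ is the entropy of $\dim\cK_A$ modes in a random half-filled Slater determinant on $N_0$ modes. For exactly $N_0/2$ modes its mean is $(\ln2-\frac12)N_0+O(1)$ \cite{Bianchi}, and adding or removing one mode changes it by at most $\ln2$.

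Inserting these values in Eq.~\eqref{eq:split} and using Eq.~\eqref{eq:half} proves the Corollary.

\end{document}
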